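\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Blow up for Schr\"odinger equations coupled to a slow field]{Finite time blow up for the Klein--Gordon--Schr\"odinger and Schr\"odinger--Debye systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
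We show that smooth solutions of the Klein--Gordon--Schr\"odinger system with Yukawa coupling can blow up in finite time in every dimension $d\geq4$, and that the same holds for the focusing Schr\"odinger--Debye system in every dimension $d\geq 3$. Both systems are known to be globally regular in all lower dimensions. For the first system in dimension four, blow up occurs at every mass above that of the Hartree ground state. In all other cases it occurs at every positive mass. The obstacle is a non-perturbative feedback term in the linearization, which is non-local in space and time. Following an idea of Krieger and Schmid for the Zakharov system, we reduce the fast Schr\"odinger equation to an elliptic one, and solve the remaining equation for the field by a temporal Fourier transform and the inversion of a Fredholm operator. No numerical input is used.
\end{abstract}

\maketitle
\tableofcontents

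\section{Introduction}

This article concerns two systems in which a Schr\"odinger wave $u:[0,T)\times\R^d\to\C$ moves in a real potential $n$ that it creates with some delay. The first is the Klein--Gordon--Schr\"odinger system
\begin{equation}\label{eq:KGS}
\begin{cases}
\;i\partial_tu+\Delta u=nu,\\
\;(\partial_t^2-\Delta+m^2)n=-|u|^2,
\end{cases}
\end{equation}
with $m\geq0$. It describes a nucleon field with Yukawa coupling to a meson field \cite{FT}. It conserves the mass $M=\|u\|_{L^2}^2$ and the energy
\[
\mathcal E=\int_{\R^d}|\nabla u|^2+n|u|^2+\tfrac12\big(|\partial_tn|^2+|\nabla n|^2+m^2n^2\big).
\]
The second is
\begin{equation}\label{eq:SD}
\begin{cases}
\;i\partial_tu+\Delta u=nu,\\
\;\mathsf p(\partial_t)n=-|u|^2,
\end{cases}
\end{equation}
where $\mathsf p$ is a real polynomial of degree $k\geq1$ with positive leading coefficient. It also conserves the mass. For $\mathsf p(\partial_t)=\mu\partial_t+1$ this is the focusing Schr\"odinger--Debye system of nonlinear optics, see \cite{Bid,FP}. The case $k=2$ contains the oscillator response used in Raman and Holstein type models.

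Smooth solutions of \eqref{eq:KGS} are global for $d\leq3$, see \cite{BC,HvW}, and see \cite{CHT} for rough data. In dimension four there is a global theory for small data \cite{Com}. For the Schr\"odinger--Debye system, local well-posedness is studied in \cite{Bid,CL,COS} and small data scattering in \cite{CO}. Solutions are global for $d=1$ \cite{CL}. Corcho, Oliveira and Silva \cite{COS} proved that they are also global for $d=2$, which answered a question from \cite{FP}. Thus an arbitrarily short delay arrests the critical collapse of the cubic Schr\"odinger equation. As far as we know, it has remained open whether either system forms a singularity from smooth data in any dimension. The usual virial argument does not close, because $n$ is not determined by $|u|^2$ at the same time.

The closest earlier results concern the Zakharov system, in which the source of the wave equation is $\Delta|u|^2$. There blow up solutions were constructed by Glangetas and Merle \cite{GM} for $d=2$ and by Krieger and Schmid \cite{KS1,KS2} for $d=4$. Very recently Yin \cite{Yin} constructed smooth asymptotically self-similar blow up for $d=3$; profiles for that regime had been found by Masselin \cite{Mas}. See also \cite{KM,GLM,Liu}. None of these results applies to \eqref{eq:KGS} or \eqref{eq:SD}, whose scalings and profile equations are different.

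Let $Q$ be the positive radial ground state of the Hartree equation
\begin{equation}\label{eq:Q}
-\Delta Q+Q=\big((-\Delta)^{-1}Q^2\big)Q\qquad\text{on }\R^4,
\end{equation}
and put $M_c=\|Q\|_{L^2}^2$. We write $H^\infty=\bigcap_sH^s(\R^d)$. Our main results are as follows.

\begin{thm}\label{thm:KGS}
Let $d\geq4$ and $m\geq0$. Let $M>M_c$ if $d=4$, and let $M>0$ if $d\geq5$. Then there are $T>0$ and a solution $u,n\in C^\infty([0,T);H^\infty)$ of \eqref{eq:KGS} with mass $M$ such that, as $t\to T$,
\[
\|\nabla u(t)\|_{L^2}\sim(T-t)^{-1},\qquad\|u(t)\|_{L^\infty}\sim\|n(t)\|_{L^\infty}\sim(T-t)^{-2}.
\]
\end{thm}

\begin{thm}\label{thm:SD}
Let $d\geq3$ and $M>0$, and let $\mathsf p$ be as above. Then there are $T>0$ and a solution $u,n\in C^\infty([0,T);H^\infty)$ of \eqref{eq:SD} with mass $M$ such that, as $t\to T$,
\[
\|\nabla u(t)\|_{L^2}\sim(T-t)^{-k},\quad\|u(t)\|_{L^\infty}\sim(T-t)^{-\frac{3k}2},\quad\|n(t)\|_{L^\infty}\sim(T-t)^{-2k}.
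\]
\end{thm}

Together with the results quoted above, this decides in every dimension whether all smooth solutions of the Klein--Gordon--Schr\"odinger and focusing Schr\"odinger--Debye systems are global.

\begin{rem}\label{rem:shape}
The proof describes the singularity. Put $(q,\gamma)=(4,1)$ in Theorem~\ref{thm:KGS} and $(q,\gamma)=(3,k)$ in Theorem~\ref{thm:SD}. For $X\in\R^d$ let $x=X$ if $d=q$. If $d>q$ let
\begin{equation}\label{eq:x}
x=(X',|X''|-R)\in\R^q,\qquad X=(X',X'')\in\R^{q-1}\times\R^{d-q+1},
\end{equation}
for a suitable $R>0$. The set $\Sigma=\{x=0\}$ is a point or a sphere of codimension $q$. With $\lambda=(T-t)^\gamma$ and a real phase $\theta$, we have
\[
\big\|u(t)-e^{i\theta(t)}\lambda^{-q/2}V(x/\lambda)-g\big\|_{L^2}+\big\|\lambda^2n(t)-N(x/\lambda)\big\|_{L^\infty}\longrightarrow0 .
\]
Here $V$ is a positive Schwartz function, $N$ is smooth and decays at infinity, and $g\in C_c^\infty(\R^d\setminus\Sigma)$. One has $g=0$ except for \eqref{eq:KGS} with $d=4$. We make no claim about the stability of these solutions.
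\end{rem}

\begin{rem}
The constant $M_c$ cannot be lowered. The sharp inequality $\int|u|^2(-\Delta)^{-1}|u|^2\leq\frac{2M}{M_c}\|\nabla u\|_{L^2}^2$ on $\R^4$ gives $\mathcal E\geq(1-M/M_c)\|\nabla u\|_{L^2}^2$. Hence $\|\nabla u\|_{L^2}$ stays bounded if $M<M_c$.
\end{rem}

\section{The strategy and the main difficulties}

We reverse time and place the singularity at $t=0$. The solution will be a correction, vanishing rapidly as $t\to0$, of a very accurate approximate solution. This general scheme goes back to \cite{Mer,BW,KST}, and is also that of \cite{KS1,KS2}.

The solution lives at the length $\lambda=t^\gamma$. There are \emph{two time scales}. The Schr\"odinger wave oscillates with frequency $\lambda^{-2}$, while the field changes at the rate $t^{-1}\ll\lambda^{-2}$. To leading order $u$ is therefore the ground state of $-\Delta+n(t)$. Perturb the profile $\varphi$ of $u$ by $w$ and the field by $h$, and let $P$ be the operator acting on $n$. One finds a system of the form
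\[
i\partial_tw-\cH w=h\varphi,\qquad Ph=-2\Re(\bar\varphi w).
\]
After solving the second equation, $h\varphi$ is a linear expression in $w$ that is non-local in space and time. It is as large as $\cH w$, and a direct use of Gronwall's inequality loses a factor $\exp(t^{-c})$.

Krieger and Schmid \cite{KS2} met a term of this kind for the Zakharov system, and our treatment is based on their idea. It has two parts. One first integrates by parts in the fast Schr\"odinger time, so that $w$ is determined by $h$ through an \emph{elliptic} equation. One then regards \emph{the field as the main unknown}. It solves an equation with a non-local potential, which a Fourier transform in the slow time turns into the inversion of a Fredholm operator. We use these two steps as follows.
\begin{itemize}
\item The elliptic reduction gives $w\approx-\cH^{-1}(h\varphi)$ transversally to $\varphi$. The field equation becomes $P_0h-\cK h=f$, where $P_0$ is the principal part of $P$ and $\cK$ is compact. This equation is autonomous in the slow time $\log t$. The Fourier--Laplace transform in that variable leads to an operator $I-\cK E(z)$.
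\item In \cite{KS2} the corresponding inversion requires numerical assumptions. We allow the inverse to have poles. A pole only produces powers of $\log t$, as in the theory of conical singularities \cite{Kon}. This yields an approximate solution with error $O(t^\infty)$.
\item For the final correction we integrate by parts once, by means of a corrector of the kind used in the adiabatic theorem \cite{Kato}. The linearized flow then loses only a fixed power of $t$, which the small error absorbs.
\item For $d>q$ we let the solution concentrate on a sphere, as Rapha\"el \cite{Rap} did for the nonlinear Schr\"odinger equation. The curvature terms are of lower order.
\end{itemize}
Unlike in \cite{KS2}, the Schr\"odinger operator here has a spectral gap instead of a threshold resonance. For this reason no modulation of the scale is required.

\section{Non-degeneracy and other quoted results}

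We make no numerical assumptions. Apart from standard linear theory we use two published results.
\begin{itemize}
\item[\textbf{(Q)}] The ground state $Q$ of \eqref{eq:Q} is a Schwartz function, and the operator
\[
L_+f=-\Delta f+f-\big((-\Delta)^{-1}Q^2\big)f-2Q(-\Delta)^{-1}(Qf)
\]
has no non-zero radial element of $H^2(\R^4)$ in its kernel \cite{KLR}.
\item[\textbf{(F)}] Let $B(z)$ be a meromorphic family of compact operators on a Hilbert space, defined on a connected open set, whose principal parts have finite rank. If $I-B(z)$ is invertible at one point, then $(I-B(z))^{-1}$ is meromorphic \cite[Theorem XIII.13]{RS}.
\end{itemize}

\section{Organization of the paper}

The main argument occupies sections~\ref{sec:setup}--\ref{sec:construction}. In section~\ref{sec:setup} we put both systems in a common form and introduce the profile. Section~\ref{sec:field} solves the non-local field equation, and section~\ref{sec:approx} applies this to build the approximate solution. Section~\ref{sec:linear} bounds the linearized flow. The theorems are proved in section~\ref{sec:construction}. The existence of the profile is an independent matter and is deferred to section~\ref{sec:technical}.

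\section{Remarks on notation}

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ if also $B\lesssim A$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2$ in the space variable, and the product is linear in its first argument. Also $\la y\ra=(1+|y|^2)^{1/2}$. A function is $O(t^\infty)$ if its $H^s$ norm is $O(t^\ell)$ for all $s$ and $\ell$. It is \emph{flat} on a set if all its derivatives vanish there. For $G$ defined on $\R^q$ and $z\in\C$ we put
\[
[G]_z(t,x)=t^zG(x/t^\gamma).
\]
If $d>q$, all functions on $\R^d$ are understood to be invariant under rotations of $X''$. If $d=q$ no symmetry is imposed.

\section{Description of the systems and of the leading profile}\label{sec:setup}

\subsection{Initial setup}
Multiplying $u$ by a constant, we may assume that $\mathsf p$ is monic. Replacing $(u,n)(t)$ by $(\bar u,n)(T-t)$, we have to solve
\begin{equation}\label{eq:main}
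i\partial_tu+\Delta u=nu,\qquad Pn=-|u|^2
\end{equation}
for small $t>0$. There are two cases, the wave case (W) and the relaxation case (R):
\[
\begin{array}{llll}
\text{(W)}&P=\partial_t^2-\Delta+m^2,&P_0=\partial_t^2-\Delta_x,&(q,k,\gamma)=(4,2,1),\\[2pt]
\text{(R)}&P=\mathsf p(-\partial_t),&P_0=(-\partial_t)^k,&(q,k,\gamma)=(3,k,k).
\end{array}
\]
In both cases $\gamma$ is a positive integer and $(q-2)\gamma=k$. From now on $\lambda=t^\gamma$.

For $d>q$ we use the coordinates \eqref{eq:x} and set
\[
\delta=R/4,\qquad\varpi(x)=(1+x_q/R)^{d-q},\qquad U=\varpi^{-1/2}\Delta_x\varpi^{1/2}.
\]
On invariant functions the Lebesgue measure is $|\Sigma|\,\varpi\,dx$, and
\begin{equation}\label{eq:conj}
\Delta=\Delta_x+\frac{d-q}{R+x_q}\partial_{x_q},\qquad\varpi^{1/2}\Delta\,\varpi^{-1/2}=\Delta_x-U.
\end{equation}
For $d=q$ we set $\delta=|\Sigma|=\varpi=1$ and $U=0$. Near $\Sigma$ write $u=e^{i\theta(t)}\varpi^{-1/2}\phi$ and $\omega=\theta'$. Then \eqref{eq:main} becomes
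\begin{equation}\label{eq:local}
i\partial_t\phi+(\Delta_x-U-n-\omega)\phi=0,\qquad Pn+\varpi^{-1}|\phi|^2=0.
\end{equation}

\subsection{Homogeneous functions}
Let
\[
\Gamma=\big([0,\infty)\times\R^q\big)\setminus\{(0,0)\},\qquad Z=t\partial_t+\gamma x\cdot\nabla_x,\qquad\varrho=(t^{2\gamma}+|x|^2)^{\frac1{2\gamma}}.
\]
For $\sigma\in\R$ let $\cF^\sigma$ consist of the $f\in C^\infty(\Gamma)$ with $(Z-\sigma)^Jf=0$ for some $J$. We call $\sigma$ the \emph{degree}. Integrating along the flow of $Z$ gives
\begin{equation}\label{eq:hom}
|\partial_t^a\partial_x^\alpha f|\lesssim\varrho^{\sigma-a-\gamma|\alpha|}\la\log\varrho\ra^{J-1},\qquad f=\sum_{j<J}(\log t)^j[G_j]_\sigma\quad(t>0).
\end{equation}
The $G_j$ are smooth, and each of their derivatives grows at most polynomially. Let $\cS^\sigma\subset\cF^\sigma$ be the subspace on which all $G_j$ are Schwartz functions. Its elements obey the bound in \eqref{eq:hom} with an extra factor $(t/\varrho)^\ell$, for every $\ell$. Finally let $\cT^\sigma=t^\sigma\C[\log t]$.

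Degrees add under multiplication, and a product with one factor in some $\cS^\sigma$ is again of that type. The operators $\partial_t$, $\partial_{x_j}$ and multiplication by $x_j$ change the degree by $-1$, $-\gamma$ and $\gamma$. Moreover $\la\cS^\sigma,\cS^{\sigma'}\ra\subset\cT^{\sigma+\sigma'+q\gamma}$.

\begin{lem}\label{lem:extend}
If $f$ is smooth for $t>0$ and $P_0f$ extends smoothly to $\Gamma$, then so does $f$.
\end{lem}
\begin{proof}
Fix $x_0\neq0$ and solve the Cauchy problem for $P_0$ downwards from $t=|x_0|/4$. The speed of propagation is at most one. So the domain of dependence of a small neighbourhood of $(0,x_0)$ stays away from $(0,0)$.
\end{proof}

\subsection{The propagator for the field and the profile}
Let $S(\tau)=\sin(\tau|\nabla|)/|\nabla|$ in case (W), and $S(\tau)=\tau^{k-1}/(k-1)!$ in case (R). By finite speed of propagation, $S(\tau)$ acts on $C^\infty(\R^q)$. For $\Re z<0$ define
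\begin{equation}\label{eq:E}
E(z)G(y)=\int_0^1\vartheta^{-z-1}\big(S(1-\vartheta)G\big)(\vartheta^\gamma y)\,d\vartheta.
\end{equation}
The substitution $t'=t/\vartheta$ shows that
\begin{equation}\label{eq:duhamel}
[E(z)G]_z(t)=\int_t^\infty S(t'-t)[G]_{z-k}(t')\,dt',\qquad\text{hence}\qquad P_0[E(z)G]_z=[G]_{z-k}.
\end{equation}

\begin{prop}\label{prop:profile}
There are $\omega_*>0$ and a positive radial Schwartz function $V$ on $\R^q$ such that
\begin{equation}\label{eq:profile}
(-\Delta+N+\omega_*)V=0,\qquad N=-E(-2\gamma)(V^2).
\end{equation}
In case (R), $\|V\|^2$ can be any positive number. In case (W), it can be taken arbitrarily close to $M_c$.
\end{prop}

The proof is given in section~\ref{sec:technical}. Put
\[
\phi_0=[V]_{-q\gamma/2},\qquad n_0=[N]_{-2\gamma},\qquad\omega_0=\omega_*t^{-2\gamma}.
\]
By \eqref{eq:duhamel} we have $P_0n_0=-\phi_0^2$. Lemma~\ref{lem:extend} then gives $n_0\in\cF^{-2\gamma}$, so that $|\partial^\alpha N|\lesssim\la y\ra^{-2-|\alpha|}$.

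The operator $H=-\Delta+N+\omega_*$ has essential spectrum $[\omega_*,\infty)$, and $V>0$ lies in its kernel. Thus $0$ is the lowest eigenvalue and is simple. If $\Pi$ denotes the orthogonal projection onto $V^\perp$, it follows that
\begin{equation}\label{eq:gap}
H+(I-\Pi)\geq c>0.
\end{equation}
By elliptic regularity, $H^{-1}\Pi$ maps $H^s$ to $H^{s+2}$. It also preserves the Schwartz class. Indeed $v=H^{-1}\Pi f$ satisfies $v=(-\Delta+\omega_*)^{-1}(\Pi f-Nv)$, and each use of this identity gains two powers of decay.

We write $H_t=-\Delta_x+n_0+\omega_0$, and $\Pi_t$ for the projection onto $\phi_0(t)^\perp$. By scaling, $H_t^{-1}\Pi_t$ maps $\cS^\sigma$ to $\cS^{\sigma+2\gamma}$.

\section{The non-local equation for the field}\label{sec:field}

Eliminating the Schr\"odinger component produces the operators
\begin{equation}\label{eq:K}
\cK G=2VH^{-1}\Pi(VG),\qquad\cK_th=2\phi_0H_t^{-1}\Pi_t(\phi_0h).
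\end{equation}
Since $(q-2)\gamma=k$, we have $\cK_t[G]_z=[\cK G]_{z-k}$. In particular $\cK_t$ maps $\cF^\sigma$ to $\cS^{\sigma-k}$, and it has the same homogeneity as $P_0$. The aim of this section is the following statement.

\begin{prop}\label{prop:field}
For every $\sigma\in\R$ and every real $f\in\cF^{\sigma-k}$ there is a real $h\in\cF^\sigma$ with
\[
P_0h-\cK_th=f.
\]
\end{prop}

We begin by continuing $E(z)$ in the spectral parameter.

\begin{lem}\label{lem:mero}
For $G\in C^\infty(\R^q)$, the function $E(z)G$ extends meromorphically to $\C$ with values in $C^\infty(\R^q)$, and the second identity in \eqref{eq:duhamel} persists. For each integer $s\geq6$, the family
\[
E(z):H^s\to\la y\ra^sH^s
\]
is meromorphic on $\{\Re z<s-5\}$, with simple poles and residues of finite rank. Moreover $\|E(z)\|_{H^s\to H^s}\to0$ as $z\to-\infty$.
\end{lem}
\begin{proof}
The function $\Phi(\vartheta,y)=(S(1-\vartheta)G)(\vartheta^\gamma y)$ is smooth on $[0,1]\times\R^q$. Taylor's formula gives, for $\Re z<J$,
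\[
E(z)G=\sum_{j<J}\frac{\partial_\vartheta^j\Phi(0,\cdot)}{j!\,(j-z)}+\int_0^1\vartheta^{-z-1}\Big(\Phi(\vartheta,\cdot)-\sum_{j<J}\frac{\vartheta^j}{j!}\partial_\vartheta^j\Phi(0,\cdot)\Big)d\vartheta.
\]
This is the continuation, and \eqref{eq:duhamel} extends by analyticity. The residue at $z=j$ is a polynomial in $y$ of degree at most $j$, so it has finite rank.

Now let $G\in H^s$ and $J=s-3$. Since $q/2<3$, Sobolev's embedding bounds all derivatives of $S(\tau)G(y)$ in $(\tau,y)$ up to order $J$, uniformly for $0\leq\tau\leq1$. Hence $|\partial_\vartheta^j\Phi|\lesssim\la y\ra^j\|G\|_{H^s}$ for $j\leq J$. Away from the poles we obtain $|E(z)G|\lesssim\la y\ra^J\|G\|_{H^s}$. On the other hand, differentiating \eqref{eq:E} gives
\begin{equation}\label{eq:Eder}
\|\partial^\alpha E(z)G\|\lesssim\|G\|_{H^{|\alpha|}}\int_0^1\vartheta^{-\Re z-1+\gamma(|\alpha|-q/2)}\,d\vartheta.
\end{equation}
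For $J\leq|\alpha|\leq s$ the integral converges if $\Re z<s-5$. Interpolation on unit balls controls the derivatives of order less than $J$, and we get the stated mapping property. The last claim follows from \eqref{eq:Eder} with $|\alpha|\leq s$.
\end{proof}

\begin{lem}\label{lem:fredholm}
For every Schwartz function $G$ there is a function $\Psi(z)$, meromorphic on $\C$ with values in the Schwartz class, such that $\Psi(z)-\cK E(z)\Psi(z)=G$.
\end{lem}
\begin{proof}
The operator $\cK:\la y\ra^sH^s\to H^s$ is compact, because $H^{-1}\Pi$ gains two derivatives and $V$ decays rapidly. By Lemma~\ref{lem:mero}, the family $\cK E(z)$ satisfies the hypotheses of \textbf{(F)} on $H^s$ in the half plane $\Re z<s-5$. Its norm is less than one for $z$ large and negative. Thus $\Psi(z)=(I-\cK E(z))^{-1}G$ is meromorphic there.

The functions obtained for two values of $s$ are given by the same Neumann series for $z$ large and negative, so they coincide. Hence $\Psi$ is meromorphic on $\C$ with values in every $H^s$. Rapid decay follows from $\Psi=G+\cK E(z)\Psi$ and the outer factor $V$ in \eqref{eq:K}.
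\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
For $\Theta(z)$ meromorphic near $\sigma$ with values in $C^\infty(\R^q)$, put
\[
I_j\Theta=\frac{j!}{2\pi i}\oint\frac{[\Theta(z)]_z}{(z-\sigma)^{j+1}}\,dz,
\]
where the contour is a small circle around $\sigma$. This function is smooth for $t>0$. It is annihilated by a power of $Z-\sigma$, because $Z[G]_z=z[G]_z$.

Write $f=\sum_j(\log t)^j[G_j]_{\sigma-k}$ and let $h_1=\sum_jI_j\big(E(z)G_j\big)$. By \eqref{eq:duhamel} and Cauchy's formula, $P_0h_1=f$. So $h_1\in\cF^\sigma$ by Lemma~\ref{lem:extend}.

The remaining error $\cK_th_1$ belongs to $\cS^{\sigma-k}$. Write it as $\sum_j(\log t)^j[\tilde G_j]_{\sigma-k}$ with Schwartz functions $\tilde G_j$. Let $\Psi_j$ be given by Lemma~\ref{lem:fredholm} for $\tilde G_j$, and set $h_2=\sum_jI_j\big(E(z)\Psi_j(z)\big)$. Since
\[
(P_0-\cK_t)[E(z)\Psi_j(z)]_z=[\tilde G_j]_{z-k},
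\]
we get $(P_0-\cK_t)h_2=\cK_th_1$. Also $P_0h_2=t^{-k}\sum_jI_j\Psi_j\in\cS^{\sigma-k}$, so $h_2\in\cF^\sigma$ by Lemma~\ref{lem:extend}. The real part of $h_1+h_2$ is the required solution.
\end{proof}

\section{The approximate solution}\label{sec:approx}

\subsection{The formal series}
In this subsection we replace $U$, $\varpi^{-1}$ and the coefficients of $P$ by their Taylor series at $x=0$. Then $P$ is the sum of $P_0$, which lowers the degree by $k$, and of terms that lower it by at most $k-1$. All changes of degree are integers.

\begin{lem}\label{lem:formal}
For $j\geq1$ there are $\phi_j\in\cS^{-q\gamma/2+j}$, real $n_j\in\cF^{-2\gamma+j}$ and real $\omega_j\in\cT^{-2\gamma+j}$ with the following property. The series $\phi=\sum_{j\geq0}\phi_j$, $n=\sum_{j\geq0}n_j$ and $\omega=\sum_{j\geq0}\omega_j$ satisfy \eqref{eq:local} and $\|\phi\|^2=\|V\|^2$ in every degree.
\end{lem}
\begin{proof}
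Suppose the terms of index less than $j$ have been chosen, and denote their sums by $\phi,n,\omega$. Consider the left hand sides of the two equations in \eqref{eq:local}, and the quantity $\|\phi\|^2-\|V\|^2$. The induction hypothesis is that they have no components of degree less than
\[
-\tfrac{q\gamma}2-2\gamma+j,\qquad-q\gamma+j,\qquad j,
\]
respectively. For $j=1$ this holds by \eqref{eq:profile}, because $\partial_t\phi_0$ has degree $-\frac{q\gamma}2-1$ and $2\gamma-1\geq1$. Let $A$, $B$, $\mu$ be the components of exactly these degrees. They are of type $\cS$, $\cF$ and $\cT$, and $B$, $\mu$ are real.

Since $U,n,\omega$ are real, we have the identity
\[
\Im\big\la i\partial_t\phi+(\Delta_x-U-n-\omega)\phi,\phi\big\ra=\tfrac12\partial_t\|\phi\|^2.
\]
The component of degree $j-2\gamma$ on the left is $\la\Im A,\phi_0\ra$. The right hand side only has components of degree at least $j-1>j-2\gamma$. Hence
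\begin{equation}\label{eq:solv}
\la\Im A,\phi_0\ra=0.
\end{equation}

Adding $\phi_j,n_j,\omega_j$ replaces $A,B,\mu$ by
\[
A-H_t\phi_j-(n_j+\omega_j)\phi_0,\qquad B+P_0n_j+2\phi_0\Re\phi_j,\qquad\mu+2\la\Re\phi_j,\phi_0\ra,
\]
and otherwise only affects higher degrees. By \eqref{eq:solv}, the first and third expressions vanish for any real $n_j\in\cF^{-2\gamma+j}$ if we take
\[
\omega_j=\frac{\la\Re A-n_j\phi_0,\phi_0\ra}{\|V\|^2},\qquad\phi_j=H_t^{-1}\Pi_t(A-n_j\phi_0)-\frac{\mu\,\phi_0}{2\|V\|^2}.
\]
The second one then vanishes if
\[
P_0n_j-\cK_tn_j=-B-2\phi_0H_t^{-1}\Pi_t\Re A+\frac{\mu\,\phi_0^2}{\|V\|^2}.
\]
The right hand side is a real element of $\cF^{-2\gamma+j-k}$. Proposition~\ref{prop:field} provides $n_j$.
\end{proof}

\subsection{Summation of the series}
Fix $g\in C_c^\infty(\{|x|>\delta\})$, with $g=0$ in case (R).

\begin{prop}\label{prop:approx}
There are $t_1\in(0,1)$, a real $\omega\in C^\infty((0,t_1])$, smooth functions $\varphi$ and $n^a$ on $(0,t_1]\times\R^d$ with $n^a$ real, and $u_*\in C^\infty([0,t_1]\times\R^d)$, with the following properties. Put
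\[
\theta'=\omega,\qquad u^a=e^{i\theta}\varphi+u_*,\qquad\cH=-\Delta+n^a+\omega.
\]
\begin{enumerate}
\item The spatial supports lie in a fixed compact set. The function $\varphi$ is supported in $\{|x|\leq\delta\}$, the function $u_*$ is supported in $\operatorname{supp}g$, and $u_*(0)=g$. Also $n^a$ is bounded on $\{|x|\geq\delta\}$.
\item The errors
\[
\mathcal R_0=i\partial_t\varphi-\cH\varphi,\qquad\mathcal R_1=i\partial_tu^a+\Delta u^a-n^au^a,\qquad\mathcal R_2=Pn^a+|u^a|^2
\]
are $O(t^\infty)$.
\item As $t\to0$ we have $\lambda^2\omega\to\omega_*$ and $\|\lambda^2n^a-N(x/\lambda)\|_{L^\infty}\to0$. Moreover
\[
\|\varphi-\phi_0\|\to0,\qquad\|\nabla\varphi\|\sim\lambda^{-1},\qquad\|\varphi\|_{L^\infty}\sim\lambda^{-q/2}.
\]
\item Each derivative of $\varphi,n^a,\omega$ is bounded by a power of $t^{-1}$, and
\[
\|\partial_t\varphi\|+\lambda^{q/2}\|\partial_t\varphi\|_{L^\infty}+\lambda^2\|\partial_t(n^a+\omega)\|_{L^\infty}\lesssim t^{-1}.
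\]
\end{enumerate}
\end{prop}
\begin{proof}
We use Borel summation. Let $\chi$ be a smooth cutoff equal to one near $0$. Multiply $\phi_j$ and $n_j$ by $\chi(\varrho/\varepsilon_j)$, and $\omega_j$ by $\chi(t/\varepsilon_j)$, where the $\varepsilon_j$ are small and tend to zero sufficiently fast. The sums $\phi$ and $n$ are smooth on $\Gamma$ and supported in $\{|x|\leq\delta\}$. By \eqref{eq:hom}, on bounded sets and for all $J,a,\alpha,\ell$,
\begin{equation}\label{eq:borel}
\begin{split}
\Big|\partial_t^a\partial_x^\alpha\Big(\phi-\sum_{j<J}\phi_j\Big)\Big|&\lesssim\varrho^{-\frac{q\gamma}2+J-\frac12-a-\gamma|\alpha|}(t/\varrho)^\ell,\\
\Big|\partial_t^a\partial_x^\alpha\Big(n-\sum_{j<J}n_j\Big)\Big|&\lesssim\varrho^{-2\gamma+J-\frac12-a-\gamma|\alpha|}.
\end{split}
\end{equation}
The same holds for $\omega$, with $t$ in place of $\varrho$.

By Lemma~\ref{lem:formal}, each derivative of the error in the first equation of \eqref{eq:local} is $O(\varrho^J(t/\varrho)^\ell)$ for all $J$ and $\ell$. So this error is $O(t^\infty)$. Each derivative of the error $f$ in the second equation is $O(\varrho^J)$ for all $J$. So $f$ extends smoothly to $(0,0)$ and is flat there.

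We remove $f$ to infinite order at $t=0$. The equation $Pn^\flat=-f$ with zero Cauchy data determines the functions $\partial_t^jn^\flat(0,\cdot)$ recursively, by applying differential operators to the Taylor coefficients of $f$. These functions are flat at $x=0$ and supported in $\{|x|\leq\delta\}$. Borel's lemma gives a smooth real $n^\flat$ with this Taylor series and support. Then $Pn^\flat+f=O(t^\infty)$. Since $n^\flat$ is flat at $(0,0)$, we also have $n^\flat\phi=O(t^\infty)$ by \eqref{eq:borel}.

In the same way, the formal Taylor series in $t$ of the solution of \eqref{eq:main} with $u(0)=g$ and zero data for $n$ has coefficients supported in $\operatorname{supp}g$. Let $(u_*,n_*)$ be a Borel sum of it with the same support, taken to be zero if $g=0$. It solves \eqref{eq:main} up to $O(t^\infty)$.

Set $\varphi=\varpi^{-1/2}\phi$ and $n^a=n+n^\flat+n_*$. The two pieces have disjoint supports, which gives (1) and (2). Properties (3) and (4) follow from \eqref{eq:borel} with $J=0,1$.
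\end{proof}

\section{Estimates for the linearized system}\label{sec:linear}

\subsection{The equations for the corrections}
We look for an exact solution of the form $u=u^a+e^{i\theta}w$, $n=n^a+h$. With $\tilde u=e^{-i\theta}u_*$, the system \eqref{eq:main} reads
\begin{equation}\label{eq:lin}
\begin{split}
i\partial_tw-\cH w&=h\varphi+h\tilde u+F,\\
Ph&=-2\Re(\bar\varphi w)-2\Re(\bar{\tilde u}w)+G,
\end{split}
\end{equation}
where
\begin{equation}\label{eq:FG}
F=hw-e^{-i\theta}\mathcal R_1,\qquad G=-|w|^2-\mathcal R_2.
\end{equation}
In this section $F$ and $G$ are arbitrary given functions, piecewise continuous in time, with $G$ real.

Let $\Pi_\varphi$ be the orthogonal projection of $L^2(\R^d)$ onto $\varphi(t)$, and let $\Pi_\varphi^\perp=I-\Pi_\varphi$. Define the self-adjoint operator
\[
\cA=\cH+\lambda^{-2}\Pi_\varphi.
\]

\begin{lem}\label{lem:coercive}
If $t_1$ is small, then on invariant functions and for $0<t\leq t_1$,
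\[
\|\cA^{-1}\|_{L^2\to L^2}+t\|\partial_t(\cA^{-1})\|_{L^2\to L^2}\lesssim\lambda^2.
\]
\end{lem}
\begin{proof}
Choose smooth invariant cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $\{|x|\leq\delta\}$ and $\chi_1$ is supported in $\{|x|<2\delta\}$. Since $\Pi_\varphi\chi_1=\Pi_\varphi$, the localization formula gives
\[
\la\cA w,w\ra=\la\cA\chi_1w,\chi_1w\ra+\la\cH\chi_2w,\chi_2w\ra+O(\|w\|^2).
\]
The second term on the right is at least $(\omega-C)\|\chi_2w\|^2$. In the first term we put $v=\varpi^{1/2}\chi_1w$, use \eqref{eq:conj}, and rescale $x=\lambda y$. By Proposition~\ref{prop:approx}(3), we obtain $\lambda^{-2}$ times the quadratic form of $H+(I-\Pi)$, up to a bounded operator of norm $o(1)$. So \eqref{eq:gap} yields $\cA\geq c\lambda^{-2}$ for small $t$.

Proposition~\ref{prop:approx}(4) gives $\|\partial_t\Pi_\varphi\|_{L^2\to L^2}\lesssim t^{-1}$ and $\|\partial_t\cA\|_{L^2\to L^2}\lesssim t^{-1}\lambda^{-2}$. It remains to use $\partial_t(\cA^{-1})=-\cA^{-1}(\partial_t\cA)\cA^{-1}$.
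\end{proof}

\subsection{The main linear bound}
For a pair of functions on an interval $I\subset(0,t_1]$ we write
\[
\|(f_1,f_2)\|_{s,\ell}=\sup_{t\in I}t^{-\ell}\big(\|f_1(t)\|_{H^s}+\|f_2(t)\|_{H^s}\big).
\]
On an interval $[t_*,t_0]$ with $t_*>0$, the system \eqref{eq:lin} is a perturbation of the free equations by bounded smooth coefficients. It is therefore well posed in every $H^s$.

\begin{prop}\label{prop:linear}
For each integer $s\geq2$ there are $\ell_s$ and $C_s$ with the following property. Let $\ell\geq\ell_s$ and $0<t_*<t_0\leq t_1$. Then the solution of \eqref{eq:lin} on $[t_*,t_0]$ with zero Cauchy data at $t_*$ satisfies
\[
\|(w,h)\|_{s,\ell-C_s}\lesssim\|(F,G)\|_{s,\ell},
\]
with a constant independent of $t_*$ and $t_0$.
\end{prop}
\begin{proof}
We normalize $\|(F,G)\|_{s,\ell}=1$. The constants in Steps 1--3 do not depend on $\ell$.

\smallskip
\textbf{Step 1}: \emph{the component along $\varphi$.} Write $w=c\varphi+w^\perp$ with $\la w^\perp,\varphi\ra=0$. Since $\cH$ is self-adjoint and $\tilde u\bar\varphi=0$, we have
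\[
\partial_t\la w,\varphi\ra=-i\la h\varphi+F,\varphi\ra+i\la w,\mathcal R_0\ra,\qquad\partial_t\|\varphi\|^2=2\Im\la\mathcal R_0,\varphi\ra.
\]
Put $e=\|F\|+\|G\|+\|\mathcal R_0\|\|w\|$. Then
\begin{equation}\label{eq:c}
c'=-i\frac{\la h\varphi,\varphi\ra}{\|\varphi\|^2}+O(e).
\end{equation}
The first term on the right is purely imaginary. Using \eqref{eq:c} and $\cH w^\perp=\cA w^\perp$, we find
\begin{equation}\label{eq:wperp}
i\partial_tw^\perp-\cA w^\perp=\Pi_\varphi^\perp(h\varphi)+h\tilde u+O_{L^2}(e).
\end{equation}

\smallskip
\textbf{Step 2}: \emph{the field.} Define
\[
b=\|h\|+t\big(\|\partial_th\|^2+\|\nabla h\|^2\big)^{1/2}\ \text{ in case (W)},\qquad b=\lambda^{1/2}\sum_{j<k}t^j\|\partial_t^jh\|\ \text{ in case (R)}.
\]
In both cases $\lambda^{2-q/2}\|h\|\leq b$. The source term of the field does not involve $\Im c$, because
\[
\Re(\bar\varphi w)=|\varphi|^2\Re c+\Re(\bar\varphi w^\perp),\qquad\bar{\tilde u}w=\bar{\tilde u}w^\perp.
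\]
Hence $\|Ph\|\lesssim\lambda^{-q/2}(|\Re c|+\|w^\perp\|)+e$. Now $t^k\lambda^{2-q}=1$. So the energy inequality for $P$ gives
\begin{equation}\label{eq:b}
b'\leq\frac Ct\big(b+|\Re c|+\|w^\perp\|+e\big),\qquad\lambda^{2-q/2}\|\partial_th\|\leq\frac Ct\big(b+|\Re c|+\|w^\perp\|+e\big).
\end{equation}
For $k\geq2$ the second bound follows from the definition of $b$. For $k=1$ it follows from the equation for $h$.

\smallskip
\textbf{Step 3}: \emph{integration by parts in the fast time.} Introduce
\[
\zeta=\cA^{-1}\Pi_\varphi^\perp(h\varphi),\qquad\tilde w=w^\perp+\zeta,\qquad Y=\|\tilde w\|+|\Re c|+\frac{\lambda^2}t|\Im c|+b.
\]
By Lemma~\ref{lem:coercive} we have $\|\zeta\|\lesssim\lambda^{2-q/2}\|h\|\leq b$, so $\|w^\perp\|\lesssim Y$. The same lemma, Proposition~\ref{prop:approx}(4) and \eqref{eq:b} give
\[
\|\partial_t\zeta\|\lesssim\lambda^{2-q/2}\big(t^{-1}\|h\|+\|\partial_th\|\big)\lesssim t^{-1}(Y+e).
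\]
The large term in \eqref{eq:wperp} cancels in the equation for $\tilde w$:
\[
i\partial_t\tilde w-\cA\tilde w=i\partial_t\zeta+h\tilde u+O_{L^2}(e).
\]
The term $h\tilde u$ is present only in case (W), where $\|h\tilde u\|\lesssim b$. As $\cA$ is self-adjoint, we conclude that $\partial_t\|\tilde w\|\leq Ct^{-1}(Y+e)$.

By \eqref{eq:c}, $|\Re c'|\lesssim e$ and $|\Im c'|\lesssim\lambda^{-2}b+e$. Finally $\|w\|\lesssim t\lambda^{-2}Y$ and $\mathcal R_0=O(t^\infty)$, so that $e\lesssim Y+t^\ell$. Collecting these bounds and \eqref{eq:b}, we obtain almost everywhere
\[
Y'\leq Kt^{-1}Y+Kt^{\ell-1},\qquad Y(t_*)=0,
\]
with $K$ independent of $\ell$. If $\ell\geq K+1$, integration of $(t^{-K}Y)'$ gives $Y\leq Kt^\ell$. Hence $\|w\|+\|h\|\lesssim t^{\ell-C}$.

\smallskip
\textbf{Step 4}: \emph{higher derivatives.} From here on we may lose fixed powers of $t$. Suppose that $\|w\|_{H^j}\lesssim t^{\ell'}$ for some $j<s$ and some large $\ell'\leq\ell$. The second equation in \eqref{eq:lin} gives
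\[
\|h\|_{H^j}+\|\partial_th\|_{H^j}\lesssim t^{\ell'-C}.
\]
In case (W) it also gives $\|h\|_{H^{j+1}}\lesssim t^{\ell'-C}$. Put $\xi=(1-\Delta)^{-1}(h\varphi)$, so that $\|\xi\|_{H^{j+2}}+\|\partial_t\xi\|_{H^{j+2}}\lesssim t^{\ell'-C}$. Since $\Delta\xi=\xi-h\varphi$, we have
\[
(i\partial_t-\cH)(w+\xi)=F+h\tilde u+i\partial_t\xi+(1-n^a-\omega)\xi.
\]
The right hand side is $O(t^{\ell'-C})$ in $H^{j+1}$. The potential in $\cH$ is real, and its commutator with a derivative of order $j+1$ has order $j$. Therefore
\[
\partial_t\|w+\xi\|_{H^{j+1}}\lesssim t^{-C}\|w+\xi\|_{H^j}+t^{\ell'-C}\lesssim t^{\ell'-C'}.
\]
Integrating from $t_*$, we get $\|w\|_{H^{j+1}}\lesssim t^{\ell'-C''}$. By induction we reach $j=s$, and the bound for $h$ in $H^s$ then follows from its equation. The total loss depends only on $s$.
\end{proof}

\section{Construction of the solution}\label{sec:construction}

\begin{prop}\label{prop:exact}
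There are $t_0>0$ and a solution $w,h\in C^\infty((0,t_0];H^\infty)$ of \eqref{eq:lin}, \eqref{eq:FG} with $h$ real and $w,h=O(t^\infty)$.
\end{prop}
\begin{proof}
Let $\|(F,G)\|_{s,\ell}<\infty$ on $(0,t_0]$, with $\ell\geq\ell_s+1$. Extend the solution from Proposition~\ref{prop:linear} by zero to $t<t_*$. For $t_*'<t_*$, the difference of the two solutions is driven by the restriction of $(F,G)$ to $[t_*',t_*]$. That restriction has $\|\cdot\|_{s,\ell-1}$ norm $O(t_*)$. So the solutions converge as $t_*\to0$. The limit $\mathcal L(F,G)$ solves \eqref{eq:lin} on $(0,t_0]$ and obeys the bound of Proposition~\ref{prop:linear}. It does not depend on $s$ or $\ell$, and it commutes with restriction to shorter intervals $(0,t_0']$.

Take $s\geq d$, so that $H^s$ is an algebra, and take $\ell>\ell_s+C_s+1$. Consider the map $(w,h)\mapsto\mathcal L(F,G)$, with $F,G$ given by \eqref{eq:FG}. It acts on the unit ball of the norm $\|\cdot\|_{s,\ell}$ among continuous invariant pairs with $h$ real. On this ball
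\[
\|(F,G)\|_{s,\ell+C_s}\lesssim t_0^{\ell-C_s}+\|(\mathcal R_1,\mathcal R_2)\|_{s,\ell+C_s},
\]
and the Lipschitz constant is $O(t_0^{\ell-C_s})$. For small $t_0$ the map is a contraction, and it has a unique fixed point.

Fix one pair $(s,\ell)$ and the corresponding $t_0$. For any larger pair $(s',\ell')$ we obtain a fixed point on some interval $(0,t_0']$. By uniqueness it agrees there with the first one. On $[t_0',t_0]$ the functions $u$ and $n$ are bounded, so the $H^{s'}$ regularity persists by the usual tame product estimate and Gronwall's inequality. Thus $w,h=O(t^\infty)$. Smoothness in time follows from the equations.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:KGS} and~\ref{thm:SD}]
The pair $u=u^a+e^{i\theta}w$, $n=n^a+h$ solves \eqref{eq:main} on $(0,t_0]$. Its mass is conserved, so it equals its limit as $t\to0$, which is
\[
|\Sigma|\,\|V\|^2+\|g\|^2.
\]
In case (R) we take $g=0$ and choose $\|V\|$ so that this number is $M$. In case (W) with $d\geq5$ we take $g=0$ and choose the radius $R$. In case (W) with $d=4$ and $M>M_c$, we choose $V$ with $\|V\|^2<M$ and then $g$ with $\|g\|^2=M-\|V\|^2$.

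Now put $T=t_0$ and undo the time reversal. The rates in the two theorems, and the description in Remark~\ref{rem:shape}, follow from Proposition~\ref{prop:approx}(3) and $w,h=O(t^\infty)$.
\end{proof}

\section{Technical details: existence of the profile}\label{sec:technical}

It remains to prove Proposition~\ref{prop:profile}.

\subsection{The wave case}
As in \cite{GM}, we perturb the ground state of the limiting equation with instantaneous response. For small $a>0$ we look for
\[
V=a^{-2}W(\cdot/a),\qquad\omega_*=a^{-2},
\]
so that $\|V\|=\|W\|$. By \eqref{eq:duhamel},
\[
\widehat N(\xi)=-\int_1^\infty\frac{\sin((t'-1)|\xi|)}{|\xi|}\,\widehat{V^2}(t'\xi)\,dt'.
\]
Hence $N=-a^{-2}(T_aW^2)(\cdot/a)$, where $T_a$ is defined as follows. For radial $f$ with $\widehat f(\xi)=\mathsf f(\eta)$, $\eta=|\xi|$, let
\[
\widehat{T_af}=\frac1{\eta^2}\int_0^\infty\sin(\tau)\,\mathsf f(\eta+a\tau)\,d\tau=\frac1{\eta^2}\Big(\mathsf f(\eta)-a\int_\eta^\infty\sin\Big(\frac{\eta'-\eta}a\Big)\mathsf f''(\eta')\,d\eta'\Big).
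\]
The second form follows from two integrations by parts. Put $T_0=(-\Delta)^{-1}$, which maps $\la y\ra^{-2}H^3$ to $W^{1,\infty}$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Ta}
\|(T_a-T_0)f\|_{W^{1,\infty}}\lesssim a\int_0^\infty\eta^2\la\eta\ra|\mathsf f''(\eta)|\,d\eta\lesssim a\|\la y\ra^2f\|_{H^3}.
\end{equation}

Equation \eqref{eq:profile} is equivalent to
\[
W-(1-\Delta)^{-1}\big(T_a(W^2)W\big)=0.
\]
The left hand side is a polynomial map of the space of real radial functions in $\la y\ra^{-1}H^3(\R^4)$ into itself. By \eqref{eq:Ta}, this map and its derivative converge as $a\to0$, uniformly on bounded sets. For $a=0$ it vanishes at $Q$, and its derivative there is $(1-\Delta)^{-1}L_+$. Since $Q$ and $T_0(Q^2)$ are smooth and decay, this derivative is a compact perturbation of the identity. It is injective by \textbf{(Q)}, and so it is invertible. The implicit function theorem gives solutions $W_a$ with $W_a\to Q$. In particular $\|V\|^2\to M_c$.

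If $V\in H^s$ with $s\geq3$, then \eqref{eq:Eder} with $z=-2$ gives $\nabla N\in H^{s-1}$. Since $N$ is bounded, we get $NV\in H^s$, and so $V\in H^{s+2}$. Thus $V$ is smooth and all derivatives of $N$ are bounded. Also $\widehat N\in L^1$, so $N$ tends to zero at infinity. The maximum principle and interior estimates then show that $V$ and its derivatives decay exponentially.

Finally, the operator $-\Delta+1-T_0(Q^2)$ has the positive function $Q$ in its kernel. So $0$ is its lowest eigenvalue, and this eigenvalue is simple and isolated. The operator $-\Delta+1-T_a(W_a^2)$ differs from it by a potential that is small in $L^\infty$. It therefore has exactly one eigenvalue near $0$, and no spectrum below that eigenvalue. Since it annihilates $W_a$, the function $W_a$ is its ground state. As $W_a$ is close to $Q$, it is positive.

\subsection{The relaxation case}
Here $q=3$ and we use a shooting argument, as in \cite{Mas}. After a change of variable in \eqref{eq:E} we have $N=-A$, where
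\[
A(r)=\int_0^1\kappa(\vartheta)V(\vartheta r)^2\,\vartheta\,d\vartheta,\qquad\kappa(\vartheta)=\frac{(1-\vartheta^{1/k})^{k-1}}{k!}.
\]
The weight $\kappa$ is positive and non-increasing on $[0,1)$. Let $A_0=\int_0^1\kappa\,\vartheta\,d\vartheta$, and consider
\begin{equation}\label{eq:shoot}
r^{-2}(r^2V')'=(\omega-A)V,\qquad V(0)=1,\quad V'(0)=0.
\end{equation}
The value $A(r)$ depends only on $V|_{[0,r]}$, so this is a Volterra equation. It has a unique solution, which depends smoothly on $\omega$ and exists as long as it stays bounded.

We shall use the following consequence of Sturm's comparison theorem, applied to $rf$:
\begin{equation}\label{eq:sturm}
\text{a radial $f\geq0$ on $\R^3$ with $-\Delta f\geq cf$, $c>0$, vanishes identically.}
\end{equation}

For $0\leq\omega<A_0$ we have $V''(0)<0$. Let $(0,r_\omega)$ be the maximal interval on which $V>0>V'$. On this interval $A$ is strictly decreasing. If $r_\omega<\infty$, one of two things happens.
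\begin{itemize}
\item[(i)] $V(r_\omega)=0$. Then $V'(r_\omega)<0$, by uniqueness for the linear equation.
\item[(ii)] $V(r_\omega)>0=V'(r_\omega)$. Then $\int_0^{r_\omega}(\omega-A)Vr^2\,dr=0$. Since $\omega-A$ is strictly increasing, it is positive at $r_\omega$. Hence $V''(r_\omega)>0$.
\end{itemize}
Both crossings are transversal. So (i) and (ii) define disjoint relatively open subsets of $[0,A_0)$.

\smallskip
\emph{The value $\omega=0$ is of type (i).} It is not of type (ii), because $A>0$. Suppose that $r_0=\infty$. Then $r^2V'$ is negative and decreasing, so $V\geq c/r$ for $r\geq1$. It follows that
\[
r^2A(r)\geq\kappa(\tfrac12)\int_0^{r/2}V(r')^2r'\,dr'\longrightarrow\infty.
\]
But then the solution $rV$ of $(rV)''+A\,rV=0$ oscillates, which is a contradiction.

\smallskip
\emph{Values $\omega$ close to $A_0$ are of type (ii).} For $\omega=A_0$ the solution is $V\equiv1$. The function $f=1-2A_0\,\partial_\omega V|_{\omega=A_0}$ satisfies
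\[
-\Delta f=B:=2\int_0^1\kappa(\vartheta)f(\vartheta r)\,\vartheta\,d\vartheta,\qquad f(0)=1.
\]
We claim that $f'>0$ somewhere. Otherwise $f$ and $B$ are non-increasing. If $B$ were negative at some point, then $r^2f'$ would tend to $+\infty$. So $B\geq0$. Since $B$ and $2A_0f$ have the same limit at infinity, we get $f\geq0$. Then $-\Delta f=B\geq2A_0f$, which contradicts \eqref{eq:sturm}. This proves the claim.

For $\omega=A_0-\varepsilon$ we have $V=1+O(\varepsilon)$ and $V'=\frac{\varepsilon}{2A_0}f'+O(\varepsilon^2)$ on compact intervals. So for small $\varepsilon>0$, the derivative $V'$ becomes positive before $V$ vanishes.

\smallskip
By connectedness there is $\omega_*\in(0,A_0)$ with $r_{\omega_*}=\infty$. The corresponding $V$ decreases to a limit $V_\infty\geq0$, and $A\to A_0V_\infty^2$. Suppose that $V_\infty>0$. Since $V$ is bounded, \eqref{eq:shoot} forces $\omega_*=A_0V_\infty^2$. Using $A\geq A_0V^2$, we then get
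\[
-\Delta(V-V_\infty)=(A-\omega_*)V\geq2A_0V_\infty^2(V-V_\infty),
\]
which contradicts \eqref{eq:sturm}. Thus $V$ and $A$ tend to zero, and $V$ decays exponentially because $\omega_*>0$. The function $A$ has as many bounded derivatives as $V$. So elliptic regularity shows that $V$ is a Schwartz function on $\R^3$.

Finally, \eqref{eq:profile} in case (R) is invariant under $(V,\omega_*)\mapsto(cV(c\,\cdot),c^2\omega_*)$, which multiplies $\|V\|^2$ by $c^{-1}$. So every positive mass occurs. This completes the proof of Proposition~\ref{prop:profile}. \qed

\end{document}
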